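\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\lead}{lead}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}
\title{Character Rings of Queer Lie Supergroups by Counting Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Reif's theorem that the characters of the supergroup $Q(n)$ span, over $\QQ$, the symmetric Laurent polynomials whose value at $x_1=-x_2=t$ does not depend on $t$. Earlier proofs rely on the classification of the finite-dimensional simple modules. We replace it by Euler's identity between odd and distinct partitions, and the only modules we construct are the symmetric powers of the natural module and of its dual. The description of the ring over $\ZZ$ and the classification itself follow as consequences.
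\end{abstract}

\maketitle

\section{Introduction}

Taking characters turns direct sums of modules into sums and tensor products into products. The characters of a group or a supergroup therefore span a ring, and one would like to recognize its elements by explicit conditions. For $GL(n)$ the only condition is symmetry. For a supergroup the odd roots impose cancellation conditions as well. These were determined by Sergeev and Veselov \cite{SV} in the basic classical case, by Im, Reif and Serganova \cite{IRS} in the periplectic case, and by Reif \cite{R} in the queer case.

In this paper we give a simpler proof of the main theorem of \cite{R}. It also yields a set of generators.

\begin{thm}\label{thm:main}
The $\QQ$-span of the characters of finite-dimensional $Q(n)$-modules is
\[
A_n:=\left\{f\in\QQ[x_1^{\pm1},\ldots,x_n^{\pm1}]^{S_n}\ :\ f|_{x_1=-x_2=t}\text{ is independent of }t\right\}.
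\]
As a $\QQ$-algebra, it is generated by the power sums $p_k=x_1^k+\cdots+x_n^k$ with $k=\pm1,\pm3,\pm5,\ldots$.
\end{thm}

For $n=1$ the condition on $t$ is void. The finer description over $\ZZ$, also due to Reif, is deduced from Theorem \ref{thm:main} in Proposition \ref{prop:Z}.

The difficulty in the theorem is to produce enough characters. Reif takes the Euler characteristics of Penkov and Serganova \cite{PS}, which form a basis of the character ring by a result of Brundan \cite{B}. She then argues by induction on $n$, computing the kernel and the image of an evaluation map. The closest work to ours is the later proof of Gorelik \cite{G}, which also covers the finite-dimensional Kac--Moody superalgebras. It needs no character formula: the cancellation condition restricts the maximal weights of an element, and these are matched with highest weights of simple modules. For this one must know which simple highest weight modules are finite-dimensional (condition (Pr2) in \cite{G}). For $\mathfrak q(n)$ that is Penkov's classification theorem \cite{Pe}, \cite[Thm.~2.18]{CW}.

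We keep the idea of restricting the leading term, which is Lemma \ref{lem:lead} below and should be credited to \cite{G}; see also \cite[Sec.~6]{SV}. Our observation is that, applied a second time, this lemma supplies the missing characters as well. In sufficiently many variables, the products of $p_1,p_3,p_5,\ldots$ of degree $d$ span a space whose dimension is the number of partitions of $d$ into odd parts. By the lemma, the leading exponents in this space are partitions of $d$ into distinct parts. Euler's identity then forces every such partition to occur. Thus the proof of Theorem \ref{thm:main} needs no classification, highest weight modules, Clifford algebras, cohomology or Schur $P$-functions. Penkov's theorem for $Q(n)$ becomes a consequence (Corollary \ref{cor:penkov}).

The series \eqref{eq:series} and the comparison of odd and distinct partitions are classical in the theory of Schur's $Q$-functions \cite[III.8]{M}. There the count shows that explicitly constructed functions form a basis, whereas here it takes the place of the construction. For polynomials without negative exponents, the ring defined by the cancellation condition was described by Pragacz \cite[Thm.~2.11]{Pr}. See also \cite[Prop.~4.1]{T} for a recent treatment through the leading terms of Schur $P$-polynomials. None of these results is used below.

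\section{The queer supergroup and its characters}

We fix notation and locate the odd power sums in the span of the characters. All modules are over $\CC$.

\subsection{Preliminaries}

The Lie superalgebra $\mathfrak q(n)\subset\mathfrak{gl}(n|n)$ has as elements the block matrices
\[
m(X,Y)=\begin{bmatrix}X&Y\\ Y&X\end{bmatrix},\qquad X,Y\in\mathfrak{gl}(n).
\]
The elements $m(X,0)$ are even and form a copy of $\mathfrak{gl}(n)$, and the elements $m(0,Y)$ are odd. Put $H_i=m(E_{ii},0)$.

A \emph{$Q(n)$-module} is a finite-dimensional $\ZZ/2$-graded $\mathfrak q(n)$-module $M$ on which the action of $\mathfrak{gl}(n)$ comes from a rational representation of $GL(n)$. As operators on $M$, we have $g\,m(X,Y)\,g^{-1}=m(gXg^{-1},gYg^{-1})$ for $g\in GL(n)$. For $\mu\in\ZZ^n$, let $M_\mu$ be the subspace where each $H_i$ acts by $\mu_i$, and write $x^\mu=x_1^{\mu_1}\cdots x_n^{\mu_n}$. The character of $M$ is the ordinary trace
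\[
\ch M=\tr_M\diag(x_1,\ldots,x_n)=\sum_{\mu\in\ZZ^n}(\dim M_\mu)\,x^\mu.
\]
Let $J(Q(n))$ be the $\ZZ$-span of the characters and $J(Q(n))_\QQ$ their $\QQ$-span. Both are rings, because of the tensor product.

\subsection{Symmetric powers and odd power sums}

Let $\Gamma_n$ be the $\QQ$-algebra generated by the $p_k$, where $k$ runs over the odd integers of both signs.

\begin{lem}\label{lem:power}
We have $\Gamma_n\subseteq J(Q(n))_\QQ$.
\end{lem}

\begin{proof}
Let $V=\CC^{n|n}$ be the natural module. As a $GL(n)$-module, its supersymmetric algebra is $S(\CC^n)\otimes\bigwedge(\CC^n)$. Hence
\begin{equation}\label{eq:series}
\sum_{r\ge0}\ch S^r(V)\,z^r=\prod_{i=1}^n\frac{1+x_iz}{1-x_iz}
=\exp\Bigl(\sum_{k=1,3,5,\ldots}\frac{2p_k}{k}\,z^k\Bigr).
\end{equation}
Taking logarithms expresses $p_1,p_3,\ldots$ as polynomials over $\QQ$ in the characters $\ch S^r(V)$. Replacing $V$ by $V^*$ inverts the variables and gives $p_{-1},p_{-3},\ldots$.
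\end{proof}

\section{The ring of characters over $\QQ$}

In this section we prove Theorem \ref{thm:main} by showing that
\[
\Gamma_n\subseteq J(Q(n))_\QQ\subseteq A_n\subseteq\Gamma_n.
\]
The first inclusion is Lemma \ref{lem:power}. The second is a variant of the familiar fact that the square of an odd operator has supertrace zero.

\begin{lem}\label{lem:trace}
The character of every $Q(n)$-module $M$ lies in $A_n$.
\end{lem}

\begin{proof}
The character is symmetric since $GL(n)$ contains the permutation matrices. For $n\ge2$, let $g=\diag(t,-t,x_3,\ldots,x_n)$ and $D=m(0,E_{12}+E_{21})$. On $M$ we have $D^2=\frac12[D,D]=H_1+H_2$ and $Dg=-gD$. Therefore
\[
t\frac{\partial}{\partial t}\tr_M(g)=\tr_M\bigl(g(H_1+H_2)\bigr)=\tr_M(gD^2),
\]
and this vanishes because $\tr_M(gD^2)=\tr_M(DgD)=-\tr_M(gD^2)$.
\end{proof}

In particular $\Gamma_n\subseteq A_n$ for every $n$. To obtain equality, we compare the leading exponents of the two rings.

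\subsection{Leading exponents in $A_n$}

Order $\ZZ^n$ lexicographically. For a nonzero Laurent polynomial $f$, let $\lead f$ be the greatest $\mu$ such that $x^\mu$ occurs in $f$. The order is invariant under translation, so $\lead(ff')=\lead f+\lead f'$. Put
\[
\Lambda_n=\{\lambda\in\ZZ^n\ :\ \lambda_1\ge\cdots\ge\lambda_n\text{ and no nonzero entry is repeated}\}.
\]

\begin{lem}\label{lem:lead}
If $0\ne f\in A_n$, then $\lead f\in\Lambda_n$.
\end{lem}

\begin{proof}
Let $cx^\lambda$ be the leading term of $f$. By symmetry, $\lambda_1\ge\cdots\ge\lambda_n$. Suppose that $\lambda_i=\lambda_{i+1}=a$, and substitute $x_i=t$, $x_{i+1}=-t$. The monomials that become multiples of
\[
u=t^{2a}\prod_{j\ne i,i+1}x_j^{\lambda_j}
\]
are $x^\lambda(x_i/x_{i+1})^k$ with $k\in\ZZ$. Those with $k>0$ do not occur in $f$, since $\lambda$ is greatest. Exchanging $x_i$ and $x_{i+1}$ replaces $k$ by $-k$, so those with $k<0$ do not occur either. After the substitution, $u$ therefore has coefficient $(-1)^ac\ne0$. As $f$ is symmetric and lies in $A_n$, the result of the substitution is independent of $t$. Hence $a=0$.
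\end{proof}

\subsection{Leading exponents in $\Gamma_n$}

\begin{prop}\label{prop:count}
For every $\lambda\in\Lambda_n$ there is a homogeneous $f_\lambda\in\Gamma_n$ with $\lead f_\lambda=\lambda$.
\end{prop}

We illustrate the two steps of the proof before giving it.

\begin{example}
Let $n=3$. The partitions of $3$ into odd parts give the products $p_3$ and $p_1^3$. Their span contains $p_3=x_1^3+\cdots$ and $p_1^3-p_3=3x_1^2x_2+\cdots$, whose leading exponents are the two partitions of $3$ into distinct parts. Entries of both signs are obtained by multiplying. For instance, $\lead p_{-1}=(0,0,-1)$, so $(p_1^3-p_3)p_{-1}$ has leading exponent $(2,1,-1)$.
\end{example}

\begin{proof}[Proof of Proposition \ref{prop:count}]
The vectors $\lambda^+=(\max(\lambda_i,0))_i$ and $\lambda^-=(\min(\lambda_i,0))_i$ lie in $\Lambda_n$ and have sum $\lambda$, so we can take $f_\lambda=f_{\lambda^+}f_{\lambda^-}$ once these factors are found. We may thus assume that $s\lambda_i\ge0$ for all $i$, with a fixed sign $s=\pm1$. Taking $f_0=1$, we may also assume that $d=\sum_i|\lambda_i|$ is positive.

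Work in $N=n+d$ variables and put $y_i=x_i^s$. Let $U\subseteq\Gamma_N$ be spanned by the products $p_{sk_1}\cdots p_{sk_r}$, where $(k_1,\ldots,k_r)$ runs over the partitions of $d$ into odd parts. The elements of $U$ are homogeneous polynomials of degree $d$ in the $y_i$. The first $N$ power sums in $y_1,\ldots,y_N$ are algebraically independent, their Jacobian being $N!$ times a Vandermonde determinant. So $\dim U$ is the number of partitions of $d$ into odd parts.

By row reduction, $U$ has a basis with pairwise different leading exponents. Since $U\subseteq A_N$, Lemma \ref{lem:lead} places these exponents in the set
\[
P=\Bigl\{\mu\in\Lambda_N\ :\ s\mu_i\ge0\text{ for all }i,\ \ \sum_i|\mu_i|=d\Bigr\}.
\]
An element of $P$ is determined by the absolute values of its nonzero entries. As $N\ge d$, this identifies $P$ with the set of partitions of $d$ into distinct parts. Euler's identity
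\[
\prod_{k\ge1}(1+z^k)=\prod_{k\ge1}\frac{1-z^{2k}}{1-z^k}=\prod_{k=1,3,5,\ldots}\frac1{1-z^k}
\]
gives $|P|=\dim U$. Hence every element of $P$ is the leading exponent of an element of $U$.

Extend $\lambda$ to an element of $P$ by adding $d$ zeros, on the right if $s=1$ and on the left if $s=-1$. Choose $F\in U$ with this leading exponent. Set $y_i=0$ in the $d$ added positions, and renumber the remaining variables in order. This takes each $p_{sk}$ with $k>0$ to the same power sum in $n$ variables, so it takes $F$ into $\Gamma_n$. It only erases monomials of $F$, and it does not erase the leading one. The result is the required $f_\lambda$.
\end{proof}

\subsection{The ring of characters}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:power} and \ref{lem:trace}, it remains to show that every nonzero $f\in A_n$ lies in $\Gamma_n$. The substitution $x_1=-x_2=t$ preserves total degree, so the homogeneous components of $f$ lie in $A_n$. We may therefore assume that $f$ is homogeneous, say of degree $e$.

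By Lemma \ref{lem:lead}, $\lambda=\lead f$ lies in $\Lambda_n$. Subtract the multiple of $f_\lambda$ that cancels the leading term. The difference is again an element of $A_n$ of degree $e$, and it is zero or has a smaller leading exponent. Repeat this step. Every leading exponent $\mu$ that arises satisfies $\lambda_1\ge\mu_1\ge\cdots\ge\mu_n$ and $\sum_i\mu_i=e$, and only finitely many $\mu\in\ZZ^n$ do so. The process thus ends at zero, and $f\in\Gamma_n$.
\end{proof}

\begin{rem}
Theorem \ref{thm:main} also holds for the subgroup $SQ(n)$, whose Lie superalgebra is defined by $\tr Y=0$. Indeed, $S^r(V)$ and $S^r(V^*)$ restrict to it, and the proof of Lemma \ref{lem:trace} uses only $GL(n)$ and the element $D$, both of which it contains.
\end{rem}

\section{The ring of characters over $\ZZ$}

To pass to integer coefficients we need the dimension of the top weight space of a simple module. We do not need to know which highest weights occur.

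Let $\mathfrak h$, $\mathfrak n^+$ be the subalgebras of all $m(X,Y)$ with $X$ and $Y$ diagonal, respectively strictly upper triangular. On a weight space of weight $\mu$, the odd elements $m(0,E_{ii})$ anticommute and have squares $\mu_i$. We use the following standard fact about Clifford superalgebras \cite[Sec.~1.5.4]{CW}. Up to parity shift there is exactly one simple graded $\mathfrak h$-module of weight $\mu$, and its dimension is
\[
d(\mu)=2^{\lfloor(h(\mu)+1)/2\rfloor},\qquad\text{where }h(\mu)=\#\{i:\mu_i\ne0\}.
\]
The next lemma is also standard.

\begin{lem}\label{lem:top}
Let $L$ be a simple $Q(n)$-module and $\lambda=\lead\ch L$. Then $\dim L_\lambda=d(\lambda)$, and $\lambda$ determines $L$ up to parity shift.
\end{lem}

\begin{proof}
The root vectors in $\mathfrak n^+$ raise weights in the lexicographic order, so they kill $L_\lambda$. Choose a simple $\mathfrak h$-submodule $W\subseteq L_\lambda$. Since $GL(n)$ is connected, $L$ is simple over $\mathfrak q(n)$, and so it is a quotient of $I=\Ind_{\mathfrak h\oplus\mathfrak n^+}^{\mathfrak q(n)}W$. The PBW theorem gives $I_\lambda=W$, whence $L_\lambda=W$. Every proper submodule of $I$ has zero $\lambda$-weight space, so the sum of all of them is proper. Thus $L$ is the only simple quotient of $I$.
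\end{proof}

\begin{prop}[{\cite[Prop.~3]{R}}]\label{prop:Z}
The ring $J(Q(n))$ consists of those $f\in A_n$ in which the coefficient of $x^\mu$ lies in $d(\mu)\ZZ$ for every $\mu\in\ZZ^n$.
\end{prop}

\begin{proof}
A weight space $M_\mu$ is an $\mathfrak h$-module whose composition factors all have dimension $d(\mu)$. Together with Lemma \ref{lem:trace}, this shows that every element of $J(Q(n))$ has the stated form.

Conversely, let $f$ have this form. By Theorem \ref{thm:main} and Lemma \ref{lem:top}, we can write $f=\sum_Lc_L\ch L$ with $c_L\in\QQ$, where the modules $L$ are simple and their characters have pairwise different leading exponents. Subtracting the terms with $c_L\in\ZZ$ preserves the condition on $f$, so we may assume that no $c_L$ is an integer. If any term remains, take the one with the greatest leading exponent $\lambda$. The coefficient of $x^\lambda$ in $f$ is then $c_Ld(\lambda)\notin d(\lambda)\ZZ$, a contradiction.
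\end{proof}

Finally, we recover the classification on which the earlier proofs depend.

\begin{cor}[Penkov \cite{Pe}]\label{cor:penkov}
The highest weights $\lead\ch L$ of the simple $Q(n)$-modules $L$ are exactly the elements of $\Lambda_n$.
\end{cor}

\begin{proof}
They lie in $\Lambda_n$ by Lemmas \ref{lem:trace} and \ref{lem:lead}. Given $\lambda\in\Lambda_n$, Lemmas \ref{lem:power} and \ref{lem:top} express $f_\lambda$ as a combination, with nonzero rational coefficients, of characters of simple modules with pairwise different highest weights. The greatest of these weights is $\lead f_\lambda=\lambda$.
\end{proof}

\end{document}
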